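\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\A{\mathscr A}
\def\B{\mathscr B}
\def\LL{\mathscr L}
\def\RV{\mathscr R}
\def\O{\mathcal O}
\def\I{\mathbf I}
\def\geq{\geqslant}
\def\leq{\leqslant}

\subjclass[2020]{Primary 32S05; Secondary 13H15, 13A18}

\begin{document}

\title[The exact {\L}ojasiewicz exponent of a set of ideals]
{The exact {\L}ojasiewicz exponent of a set of ideals and weighted homogeneous filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
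We compute the {\L}ojasiewicz exponent of an arbitrary set of $n$ ideals with
finite Rees mixed multiplicity, as a maximum over an explicit finite set of
valuations. For the pieces of a weighted homogeneous filtration, this replaces
the bound of Bivi\`a-Ausina and Encinas by an exact formula valid for all
weights and degrees, with no matching condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,m)$ be a Noetherian local domain and let $I,J$ be non-zero proper
ideals, with $I$ of finite colength. The {\it {\L}ojasiewicz exponent}
$\LL_J(I)$ is the infimum of the fractions $r/s$ such that $J^r$ lies in the
integral closure $\overline{I^s}$. By the valuation theorem of Rees
(see \cite[Chapter 10]{HS}),
\begin{equation}\label{classical}
\LL_J(I)=\max_v\frac{v(I)}{v(J)},
\end{equation}
where $v$ runs over the valuations centred at $m$, or just over the Rees
valuations of $I$. One writes $\LL_0$ for $\LL_m$. If $R$ is the ring $\O_n$ of
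analytic germs at $0\in\C^n$ and $I$ is generated by the components of a map
$g$, then $\LL_0(I)$ is the best exponent $\alpha$ in the local inequality
$\Vert x\Vert^\alpha\leq C\Vert g(x)\Vert$, as Lejeune-Jalabert and Teissier
showed in \cite{LT}.

Bivi\`a-Ausina \cite{B09} used the Rees mixed multiplicity $\sigma$ to attach a
{\L}ojasiewicz exponent to a set of $n=\dim R$ ideals. It is defined as the
infimum of an infinite sequence, and for monomial ideals it is the exponent of
a generic map with components in them. Bivi\`a-Ausina and Encinas
\cite[Theorem 4.5]{BE} studied ideals $I_1,\dots,I_n$ of $\O_n$ that have degrees
$r_1,\dots,r_n$ with respect to weights $w_1,\dots,w_n$ and satisfy
$\sigma(I_1,\dots,I_n)=r_1\cdots r_n/(w_1\cdots w_n)$. If $\B_r$ is the ideal of
germs of weighted degree at least $r$, their theorem gives
\begin{equation}\label{old}
\LL_0(I_1,\dots,I_n)\leq\LL_0(\B_{r_1},\dots,\B_{r_n})\leq
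\frac{\max_i r_i}{\min_i w_i},
\end{equation}
with equalities when the ideals admit a so-called $w$-matching.

In \cite[Theorem 3.11]{BE13} they extended the bound to Newton filtrations and
obtained equality under a more general linking condition. The formula for
gradients that motivated \cite{BE}, due to Krasi\'nski, Oleksik and P{\l}oski
\cite{KOP} in three variables, was proved in all dimensions by Brzostowski
\cite{Brz}; see also \cite{Abd}. For monomial ideals $I,J$ of finite colength,
the exponents $\LL_J(I,\dots,I,J,\dots,J)$ were computed in \cite{BF} when $J=m$.
In \cite{B19} they were computed when $J$ is diagonal and bounded above in
general. H\`a \cite{Ha} has extended (\ref{classical}) in another direction, to
pairs of filtrations. These results leave open the value of the exponents in
(\ref{old}) when the bound is not attained.

In this paper we determine the exponent of every set of ideals. The answer
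(Theorem \ref{formula}) has the shape of (\ref{classical}):
$$
\LL_J(I_1,\dots,I_n)=\max_v\frac{\lambda_v(I_1,\dots,I_n)}{v(J)}.
$$
Here $v$ runs over the Rees valuations of $\prod_{i\leq j}(I_i+I_j)$ centred at
$m$, and $\lambda_v$ is the first level $t$ at which the ideals with
$v(I_i)\leq t$ become dependent, in the sense of Definition \ref{dep}. It
follows that in any Noetherian local ring $\LL_0(I_1,\dots,I_n)$ is rational and
the infimum defining it is attained. For monomial ideals the formula involves only
faces of Newton polyhedra (Corollary \ref{monomial}).

We then compute $\LL_0(\B_{r_1},\dots,\B_{r_n})$ for all weights and degrees
(Theorem \ref{main}). In the situation of (\ref{old}), the result is that
$\min_iw_i$ has to be replaced by an explicit rational number $\omega$, and the
bound so obtained is attained for every $w$ and $r$. If the ideals of
non-maximal degree contain pure powers of distinct variables, of the
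corresponding degrees, the formula for $\LL_J(I_1,\dots,I_n)$ reduces to one linear
program (Theorem \ref{LP}). This case includes all $w$-matchings.

The proofs rest on a valuative criterion for the equality of two mixed
multiplicities (Proposition \ref{criterion}). We derive it from theorems of Rees
and Swanson and from the positivity criterion for multidegrees of \cite{CCLMZ}.
Its models are the criteria of Rojas and of Bihan and Soprunov for strict
monotonicity of mixed volumes (see \cite{BS} and \cite{DHM}), and Mondal's
counterpart for Newton diagrams \cite{Mon}.

\section{Mixed multiplicities and valuations}

Let $(R,m)$ be a Noetherian local ring of dimension $n\geq1$ with residue field
$\kappa$, and let $[n]=\{1,\dots,n\}$. By a {\it set of ideals} we mean an
$n$-tuple $\I=(I_1,\dots,I_n)$ of proper ideals. We write
$\I^s=(I_1^s,\dots,I_n^s)$ and $\I+J=(I_1+J,\dots,I_n+J)$. The relations
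$\I\subseteq\I'$ and $g=(g_1,\dots,g_n)\in\I$ are understood componentwise. If
all $I_i$ have finite colength, $e(\I)$ is their mixed multiplicity
\cite[\S17.4]{HS}. The {\it Rees mixed multiplicity} of an arbitrary $\I$ is the
limit of a non-decreasing sequence,
$$
\sigma(\I)=\sup_{N\geq1}e(\I+m^N).
$$

Fix generators $a_{i0},\dots,a_{iN_i}$ of $I_i$. When $\kappa$ is infinite, a
property holds for {\it general} $g\in\I$ if it holds for
$g_i=\sum_jc_{ij}a_{ij}$ whenever the residues of the $c_{ij}$ lie in a suitable
non-empty Zariski open set. We use the following known facts.

\begin{prop}[\cite{B08,B09}]\label{basic}
We have $\sigma(\I^s)=s^n\sigma(\I)$, and $\sigma(\I)\geq\sigma(\I')$ if
$\I\subseteq\I'$. If $\kappa$ is infinite and $\sigma(\I)<\infty$, then a general
$g\in\I$ generates an ideal $\langle g\rangle$ of finite colength, whose
multiplicity $e(g)$ equals $\sigma(\I)$.
\end{prop}

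\begin{thm}[Rees \cite{Rees}, Swanson \cite{Sw}; see {\cite[\S\S17.4, 17.6]{HS}}]\label{RS}
Let $R$ be formally equidimensional, let $\I'$ consist of ideals of finite
colength and let $g\in\I'$ be a system of parameters. Then $e(g)=e(\I')$ if and
only if $\sum_ig_i\prod_{j\neq i}I_j'$ is a reduction of $I_1'\cdots I_n'$.
\end{thm}

From now on, except in Corollary \ref{anyring}, $R$ is an excellent local domain
with infinite residue field, for instance $\O_n$. In particular $R$ is formally
equidimensional. We always assume that $\sigma(\I)<\infty$, so that no $I_i$ is
zero. A {\it valuation} is a real valuation $v$ of the fraction field of $R$ that
is non-negative on $R$ and positive on $m$. Its residue field $\kappa(v)$
contains $\kappa$.

\begin{defn}\label{dep}
Let $v$ be a valuation. Let $F_i\subseteq\kappa(v)$ be the field generated over
$\kappa$ by the residues of the fractions $a/b$, where $a,b\in I_i$ and
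$v(b)=v(I_i)$. For $K\subseteq[n]$, let $\rho_v(K)$ be the transcendence degree
over $\kappa$ of the compositum of the $F_i$, $i\in K$. We call $K$
{\it $v$-independent} (for $\I$) if $\rho_v(K')\geq|K'|$ for all $K'\subseteq K$,
and {\it $v$-dependent} otherwise. We set
$$
\lambda_v(\I)=\min\big\{t\in\R:\ \{i:v(I_i)\leq t\}\text{ is $v$-dependent}\big\}.
$$
\end{defn}

The empty set is independent, and a set containing a dependent set is dependent.
By (\ref{rho}) below $[n]$ is dependent, so $\lambda_v(\I)$ is one of the numbers
$v(I_i)$. If $b\in I_i$ and $v(b)=v(I_i)$, the field attached to $I_i^s$ is
generated by the residues of $a_1\cdots a_s/b^s$, with $a_j\in I_i$, and so it
equals $F_i$. Hence $\I$ and $\I^s$ have the same independent sets, and
\begin{equation}\label{homog}
\lambda_v(\I^s)=s\lambda_v(\I).
\end{equation}

Let us interpret these notions geometrically. A {\it model} is an integral
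scheme $Y$, projective and birational over $\operatorname{Spec}R$, on which each
$I_i\O_Y$ is invertible. We denote its closed fibre by $Y_0$. Since $R$ is
universally catenary, the local ring of $Y$ at a closed point is a catenary
domain of dimension $n$. The centre of a valuation is an integral closed
subscheme $Z\subseteq Y_0$, and every such $Z$ is the centre of a valuation.

The generators of $I_i$ define a morphism $\phi_i:Y_0\to\PP^{N_i}_\kappa$. Put
$\phi_K=(\phi_i)_{i\in K}$. If $v$ has centre $Z$, the compositum in Definition
\ref{dep} is the function field of $\phi_K(Z)$. Thus
\begin{equation}\label{rho}
\rho_v(K)=\dim\phi_K(Z)\leq\dim Z\leq n-1.
\end{equation}
Given $g\in\I$, let $H_i\subseteq Y$ be the zero set of $g_i$ as a section of
$I_i\O_Y$. Locally it is the zero set of $g_i/f_i$, where $f_i$ generates
$I_i\O_Y$. On $Y_0$ it is cut out by the pull-back under $\phi_i$ of the linear
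form whose coefficients are the residues of the $c_{ij}$. We write
$H_K=\bigcap_{i\in K}H_i$, with $H_\emptyset=Y$. A set of negative dimension is
understood to be empty.

\begin{lem}\label{hyper}
Let $v$ be a valuation with centre $Z$ on a model $Y$, and let $K\subseteq[n]$.
\begin{enumerate}
\item[(a)] If $K$ is $v$-independent, then $Z\cap H_K\neq\emptyset$ for all $g\in\I$.
\item[(b)] If $K$ is $v$-dependent, then $Z\cap H_K=\emptyset$ for general $g\in\I$.
\item[(c)] $\dim(Z\cap H_K)\leq\dim Z-|K|$ for general $g\in\I$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a closed embedding $\phi_0:Z\to\PP^{N_0}_\kappa$ and embed $Z$ in a product
of projective spaces by $(\phi_0,\phi_K)$. Let $h_i$ be the hyperplane classes.
Given integers $n_i\geq0$ with sum $\dim Z$, \cite[Theorem A]{CCLMZ} states, over
any field, that the intersection number $\prod h_i^{n_i}\cdot Z$ is positive if and
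only if, for every set $K'$ of factors, $\sum_{i\in K'}n_i$ is at most the
dimension of the projection of $Z$ to these factors. If $K$ is independent, this
condition holds for $n_0=\dim Z-|K|$ and $n_i=1$, $i\in K$. The intersection number
would vanish if $Z\cap H_K$ were empty. This proves (a).

Now let $V$ be either $Z$ or $\phi_K(Z)$. The pairs formed by a point of $V$ and
linear forms $(\ell_i)_{i\in K}$ vanishing at its images make up a subbundle of
corank $|K|$ of a trivial bundle over $V$. So general forms have a common zero set
of dimension at most $\dim V-|K|$ in $V$. For $V=Z$ this is (c). For (b), replace
$K$ by a subset with $\rho_v(K)<|K|$ and take $V=\phi_K(Z)$.
\end{proof}

\begin{prop}\label{criterion}
Let $\I\subseteq\I'$, where $\I'$ consists of ideals of finite colength. Then
$\sigma(\I)=e(\I')$ if and only if, for every valuation $v$, the set
$$
T_v=\{i:v(I_i)=v(I_i')\}
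$$
is $v$-dependent for $\I$.
\end{prop}

\begin{proof}
Let $Y$ be the blow-up of $\prod_iI_iI_i'$. Let $f_i,f_i'$ be local generators of
$I_i\O_Y$ and $I_i'\O_Y$, and let $C_i\subseteq Y$ be the closed set given locally
by $f_i/f_i'=0$. If $v$ has centre $Z$, then $T_v=\{i:Z\not\subseteq C_i\}$.

Take a system of parameters $g\in\I$ with $e(g)=\sigma(\I)$. We choose it so that
the conclusion of Lemma \ref{hyper}(b) holds whenever $Z$ is an irreducible
component of one of the sets $Y_0\cap\bigcap_{i\in L}C_i$, $L\subseteq[n]$. By
(\ref{rho}), these are finitely many conditions.

Put $P=\prod_iI_i'$ and $Q=\sum_ig_i\prod_{j\neq i}I_j'$. As $P\O_Y$ is
invertible, $Q$ is a reduction of $P$ if and only if $Q\O_Y=P\O_Y$. Locally
$Q\O_Y=\langle g_1/f_1',\dots,g_n/f_n'\rangle P\O_Y$, and the zero set of
$g_i/f_i'$ is $C_i\cup H_i$. Every non-empty closed subset of $Y$ meets $Y_0$.
Hence, by Theorem \ref{RS}, $\sigma(\I)=e(\I')$ if and only if the set
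$$
W=Y_0\cap\bigcap_{i=1}^n(C_i\cup H_i)
$$
is empty.

If $T_v$ is independent for some $v$ with centre $Z$, then $W$ contains
$Z\cap H_{T_v}$, which is non-empty by Lemma \ref{hyper}(a). Conversely, let
$y\in W$ and $L=\{i:y\in C_i\}$. Let $Z$ be a component of
$Y_0\cap\bigcap_{i\in L}C_i$ through $y$, and let $v$ have centre $Z$. Then
$T_v=[n]\smallsetminus L$ and $y\in Z\cap H_{T_v}$. By the choice of $g$, the set
$T_v$ is $v$-independent.
\end{proof}

\section{A formula for the exponent of a set of ideals}

Let $J$ be a non-zero proper ideal. Following \cite{B09,BE,BE13}, we define
\begin{align*}
r_J(\I)&=\min\{r\in\Z_{\geq1}:\sigma(\I)=\sigma(\I+J^r)\},\\
\LL_J(\I)&=\inf_{s\geq1}\frac{r_J(\I^s)}{s}.
\end{align*}
If $\I\subseteq\I'$, then $\sigma(\I^s)\geq\sigma(\I^s+J^r)\geq\sigma((\I')^s+J^r)$.
This gives the known implication
\begin{equation}\label{monot}
\I\subseteq\I',\quad\sigma(\I)=\sigma(\I')\quad\Longrightarrow\quad
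\LL_J(\I)\leq\LL_J(\I').
\end{equation}

Let $X$ be the normalized blow-up of the ideal
$$
M=\prod_{1\leq i\leq j\leq n}(I_i+I_j).
$$
Each factor of $M$ becomes invertible on $X$, so $X$ is a model. We denote by
$v_E$ the order of vanishing along a prime divisor $E$ of $X$. Let $\RV(\I)$ be the
finite set of the $v_E$ with $E\subseteq X_0$. These are the Rees valuations of $M$
centred at $m$.

\begin{lem}\label{finite}
The set $\RV(\I)$ is non-empty, and the function $v\mapsto\lambda_v(\I)/v(J)$,
defined on all valuations, attains its maximum on $\RV(\I)$.
\end{lem}

\begin{proof}
Let $v$ be a valuation, let $Z$ be its centre on $X$ and let $z$ be the generic
point of $Z$. Let $f_i$ generate $I_i\O_{X,z}$. Each ideal $\langle f_i,f_j\rangle$
of this local ring is principal, hence generated by $f_i$ or by $f_j$. After
renumbering we may thus assume that $f_i$ divides $f_{i+1}$ for all $i<n$. Let $j$
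be the least index such that $[j]$ is $v$-dependent, and put $K=[j-1]$. Then $K$ is
$v$-independent and $\lambda_v(\I)\leq v(f_j)$.

Let $E$ be a prime divisor through $z$ with $v_E(f_j)>0$. There is at least one,
because $f_j$ is not a unit. We claim that
\begin{equation}\label{claim}
E\subseteq X_0\qquad\text{and}\qquad v_E(f_j)\leq\lambda_{v_E}(\I).
\end{equation}
Suppose that $E\not\subseteq X_0$, so that $\dim(E\cap X_0)\leq n-2$, and let
$g\in\I$ be general. The $g_i$ with $i\geq j$ vanish on $E$, and those with $i<j$
vanish on $H_K$. Since $\langle g\rangle$ has finite colength,
$E\cap H_K\subseteq X_0$. Lemma \ref{hyper}(c), applied to the components of
$E\cap X_0$, gives $\dim(E\cap H_K)\leq n-2-|K|$. On the other hand, $E\cap H_K$
contains a closed point of $Z$ by Lemma \ref{hyper}(a). At that point it has
dimension at least $n-1-|K|$, by Krull's theorem. This contradiction shows that
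$E\subseteq X_0$.

Since $Z\subseteq E$, it follows from (\ref{rho}) that $K$ is $v_E$-independent.
So each $v_E$-dependent set contains an index $i\geq j$, and
$v_E(I_i)\geq v_E(f_j)$ for such $i$. This proves (\ref{claim}).

Write the maximum over $\RV(\I)$ as $a/b$, with $a,b\in\Z_{\geq1}$, and let $h$ be a
non-zero element of $J$. By (\ref{claim}), $h^a/f_j^b$ has non-negative order along
every prime divisor through $z$. As $X$ is normal, it belongs to $\O_{X,z}$.
Therefore $a\,v(J)\geq b\,v(f_j)\geq b\lambda_v(\I)$.
\end{proof}

\begin{thm}\label{formula}
Let $\I$ be any set of ideals of $R$ with $\sigma(\I)<\infty$, and let $J$ be a
non-zero proper ideal. Then
\begin{equation}\label{exact}
\LL_J(\I)=\max_{v\in\RV(\I)}\frac{\lambda_v(\I)}{v(J)},
\end{equation}
and the maximum over all valuations has the same value. Moreover
$r_J(\I^s)=\lceil s\LL_J(\I)\rceil$ for all $s\geq1$.
\end{thm}

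\begin{proof}
Let $\mathfrak q$ be a proper ideal of finite colength. For $\I'=\I+\mathfrak q$ we
have $T_v=\{i:v(I_i)\leq v(\mathfrak q)\}$. Thus Proposition \ref{criterion} reads
$$
\sigma(\I)=e(\I+\mathfrak q)\iff
\lambda_v(\I)\leq v(\mathfrak q)\ \text{ for all }v.
$$
Fix $r\geq1$, and take $N$ so large that $\sigma(\I)=e(\I+m^N)$ and
$\sigma(\I+J^r)=e(\I+J^r+m^N)$. The choice $\mathfrak q=m^N$ shows that
$\lambda_v(\I)\leq Nv(m)$ for all $v$. The choice $\mathfrak q=J^r+m^N$ then shows
that $\sigma(\I)=\sigma(\I+J^r)$ if and only if $\lambda_v(\I)\leq r\,v(J)$ for all
$v$.

Let $\Lambda>0$ be the right hand side of (\ref{exact}). By Lemma \ref{finite} we
obtain $r_J(\I)=\lceil\Lambda\rceil$. The same argument for $\I^s$, together with
(\ref{homog}), gives $r_J(\I^s)=\lceil s\Lambda\rceil$. Hence $\LL_J(\I)=\Lambda$.
\end{proof}

\begin{cor}\label{anyring}
Let $R$ be any Noetherian local ring of dimension $n\geq1$, let $\sigma(\I)<\infty$
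and let $J$ be a proper ideal of finite colength. Let $R_1,\dots,R_l$ be the
$n$-dimensional quotients of the completion of $R[t]_{mR[t]}$ by its minimal primes.
Then
$$
\LL_J(\I)=\max_j\LL_{JR_j}(\I R_j),
$$
and each term is given by \textnormal{(\ref{exact})}. In particular $\LL_J(\I)$ is
rational, and the infimum that defines it is a minimum.
\end{cor}

\begin{proof}
The $R_j$ are complete local domains with infinite residue field. The passage to the
completion of $R[t]_{mR[t]}$ preserves colengths. So the associativity formula gives
integers $c_j\geq1$ such that $\sigma(\I')=\sum_jc_j\sigma(\I'R_j)$ for all $\I'$. By
Proposition \ref{basic}, the equality $\sigma(\I^s)=\sigma(\I^s+J^r)$ therefore holds
in $R$ if and only if it holds in every $R_j$. Thus
$r_J(\I^s)=\lceil s\max_j\LL_{JR_j}(\I R_j)\rceil$.
\end{proof}

For a system of parameters $g$ we write $\LL_J(g)=\LL_J(\langle g\rangle)$. If $\I$
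consists of the principal ideals $\langle g_i\rangle$, every non-empty set is
dependent. Then $\lambda_v(\I)=\min_iv(g_i)$, and $\LL_J(\I)=\LL_J(g)$ by
(\ref{classical}) and (\ref{exact}). For monomial ideals the next result is contained
in \cite{B09,BE}.

\begin{prop}\label{generic}
For general $g\in\I$ we have $\LL_J(g)=\LL_J(\I)$.
\end{prop}

\begin{proof}
The inequality $\leq$ follows from (\ref{monot}). Let $v=v_E$ attain the maximum in
(\ref{exact}) and put $\lambda=\lambda_v(\I)$. The set $T=\{i:v(I_i)<\lambda\}$ is
$v$-independent. Choose an open set $V\subseteq X$ meeting $E$ on which $E$ has an
equation $t$, with $I_i\O_V=\langle t^{v(I_i)}\rangle$ for all $i$ and
$J\O_V=\langle t^{v(J)}\rangle$.

Let $g$ be general. By Lemma \ref{hyper} and Krull's theorem, $E\cap H_T$ is non-empty
of dimension $n-1-|T|$, while $(E\smallsetminus V)\cap H_T$ has smaller dimension. So
there is a closed point $y\in E\cap H_T\cap V$. Since $H_T$ has dimension at least
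$n-|T|$ at $y$, some component $W$ of $H_T$ through $y$ is not contained in $E$.

In the domain $D=\O_{W,y}$ the element $t$ is a non-zero non-unit, and $g_i=0$ for
$i\in T$. Thus $\langle g\rangle D\subseteq t^\lambda D$ and $JD=t^{v(J)}D$. If
$J^r\subseteq\overline{\langle g\rangle^s}$, a discrete valuation dominating $D$ gives
$r\,v(J)\geq s\lambda$. Hence $\LL_J(g)\geq\lambda/v(J)$.
\end{proof}

The formula simplifies when one of the ideals is contained in all the others, as
happens for the pieces of a filtration.

\begin{prop}\label{nested}
Let $I_1,\dots,I_n$ have finite colength, with $I_n\subseteq I_i$ for all $i$. Let
$\mathscr V$ be the set of valuations $v$ such that $[n-1]$ is $v$-independent. Then
each $v\in\mathscr V$ is proportional to an element of $\RV(\I)$, and
$$
\LL_J(\I)=\max_{v\in\mathscr V}\frac{v(I_n)}{v(J)}.
$$
\end{prop}

\begin{proof}
If $v\in\mathscr V$, its centre on $X$ has dimension $n-1$ by (\ref{rho}). This gives
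the first assertion. Moreover every $v$-dependent set contains $n$, so
$\lambda_v(\I)=v(I_n)$, and the inequality $\geq$ follows from Theorem \ref{formula}.

Let $r,s\geq1$ be integers with $s\,v(I_n)\leq r\,v(J)$ for all $v\in\mathscr V$. We
show that $\LL_J(\I)\leq r/s$. This gives the other inequality, and also
$\mathscr V\neq\emptyset$, since $\LL_J(\I)>0$. Replacing $\I$ by $\I^s$, we may assume
that $s=1$.

Put $\I'=(I_1,\dots,I_{n-1},I_n+J^r)$. The set $T_v$ always contains $[n-1]$, and it
equals $[n]$ if $v\in\mathscr V$. So it is always dependent, and $e(\I)=e(\I')$ by
Proposition \ref{criterion}.

Let $g\in\I$ be general and let $v$ be a Rees valuation of $\langle g\rangle$ that
computes $\LL_J(g)$. It is given by a divisor of the normalized blow-up of
$\langle g\rangle$. This divisor has dimension $n-1$ and is mapped finitely to
$\PP^{n-1}_\kappa$ by $(g_1:\dots:g_n)$, hence onto it. Therefore
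$v(g_1)=\dots=v(g_n)$, and the residues of the $g_i/g_n$, $i<n$, are algebraically
independent. So $[n-1]$ is $v$-independent for the set $\mathbf G$ of the ideals
$G_i=\langle g_i,g_n\rangle$, $i\in[n]$.

Since $g\in\mathbf G\subseteq\I$, we have $\sigma(\mathbf G)=e(\I)=e(\I')$.
Proposition \ref{criterion}, applied to $\mathbf G\subseteq\I'$, now forces
$v(g_n)=v(I_n+J^r)\leq r\,v(J)$. By Proposition \ref{generic} we conclude that
$\LL_J(\I)=\LL_J(g)\leq r$.
\end{proof}

\section{Weighted homogeneous ideals}

In this section $R=\O_n$ and $n\geq2$. Let $u\in\Q^n_{>0}$ and let
$h=\sum_kc_kx^k\in\O_n$ be non-zero. We write $d_u(h)$ for the least value of
$\langle u,k\rangle$ with $c_k\neq0$, and $p_u(h)$ for the sum of the terms where it
is attained. Then $d_u$ is a valuation. Its residue field embeds in
$\C(x_1,\dots,x_n)$, the residue of a fraction $a/b$ of value zero being
$p_u(a)/p_u(b)$. We denote by $\Gamma_+(I)$ the Newton polyhedron of an ideal $I$, and
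by $\Delta(u,I)$ the face on which $\langle u,\cdot\rangle$ takes its minimum $d_u(I)$.

Suppose that the $I_i$ are monomial and $v=d_u$. Then $F_i$ is generated by the
$x^{k-k'}$, where $x^k,x^{k'}\in I_i$ have degree $d_u(I_i)$. Consequently
$$
\rho_{d_u}(K)=\dim\sum_{i\in K}\Delta(u,I_i).
$$
By Rado's theorem on independent transversals \cite{Rado}, $K$ is $d_u$-independent
if and only if one can choose such a difference $k_i-k_i'$ for each $i\in K$ so that
these vectors are linearly independent. The normalized blow-up of the monomial ideal
$M$ is toric, so $\RV(\I)$ consists of the $d_u$ with $u$ a primitive inner normal of
a compact facet of $\Gamma_+(M)$ (see \cite[\S10.3]{HS}). Theorem \ref{formula}
therefore takes the following form.

\begin{cor}\label{monomial}
Let $\I$ be a set of monomial ideals with $\sigma(\I)<\infty$, and let $J$ be any
non-zero proper ideal of $\O_n$. Then
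$$
\LL_J(\I)=\max_u\frac1{d_u(J)}
\min\Big\{\max_{i\in K}d_u(I_i):\ K\subseteq[n],\
\dim\sum_{i\in K}\Delta(u,I_i)<|K|\Big\},
$$
where $u$ runs over the primitive inner normals of the compact facets of
$\sum_{i\leq j}\Gamma_+(I_i+I_j)$.
\end{cor}

Fix weights $w\in\Z^n_{\geq1}$. For $d\geq1$, let $\A_d$ and $\B_d$ be the ideals
generated by the monomials $x^k$ with $\langle w,k\rangle=d$ and
$\langle w,k\rangle\geq d$, respectively. For $r\in\Z^n_{\geq1}$ we write
$\mathbf A_r=(\A_{r_1},\dots,\A_{r_n})$ and $\mathbf B_r=(\B_{r_1},\dots,\B_{r_n})$.
Corollary \ref{monomial} gives $\LL_0(\mathbf A_r)$ in terms of $w$ and $r$ whenever
$\sigma(\mathbf A_r)<\infty$.

\begin{defn}
A set of ideals $\I$, not necessarily monomial, has {\it type $(w;r)$} if
$d_w(I_i)=r_i$ for all $i$ and $\sigma(\I)=r_1\cdots r_n/(w_1\cdots w_n)$.
\end{defn}

If $\sigma(\mathbf A_r)<\infty$, then $\mathbf A_r$ and $\mathbf B_r$ have type $(w;r)$
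by \cite[Proposition 4.2]{BE}. In that case the sets of type $(w;r)$ are exactly
those considered in \cite[Theorem 4.5]{BE}. The two inequalities in the next lemma are
known from \cite{BE,BE13}. We also need the statement about valuations.

\begin{lem}\label{bezout}
Let $u\in\Q^n_{>0}$ and $d_i=d_u(I_i)$. Then $\sigma(\I)\geq\prod_i(d_i/u_i)$. Suppose
that equality holds. Let $v$ be a valuation and $c=\min_lv(x_l)/u_l$. Then the set
$\{i:v(I_i)=c\,d_i\}$ is $v$-dependent. Consequently
$\LL_J(\I)\leq\max_id_i/d_u(J)$.
\end{lem}

\begin{proof}
We may rescale $u$ to be integral. Let $N=u_1\cdots u_n$ and
$Q=\langle x_1^{N/u_1},\dots,x_n^{N/u_n}\rangle$, and put $I_i'=\overline{Q^{d_i}}$.
Then $I_i'$ consists of the germs of $u$-degree at least $Nd_i$, so
$\I^N\subseteq\I'$. Moreover $e(\I')=N^n\prod_i(d_i/u_i)$ and $v(I_i')=Nc\,d_i$. The
first two assertions now follow from Propositions \ref{basic} and \ref{criterion}.
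They give $\lambda_v(\I)\leq c\max_id_i$. Since $v(J)\geq c\,d_u(J)$, the last one
follows from Theorem \ref{formula}.
\end{proof}

For $u\in\Z^n_{\geq1}$ and $d\geq1$, consider the integer minimization problem
$$
\beta_u(d)=\min\{\langle u,k\rangle:\ k\in\Z^n_{\geq0},\ \langle w,k\rangle\geq d\}.
$$
Let $U$ be the set of primitive vectors $u\in\Z^n_{\geq1}$ for which there are
minimizers $k_j,k_j'$ of the problem $\beta_u(r_j)$, for $j=1,\dots,n-1$, such that the
vectors $k_j-k_j'$ are linearly independent. This set depends only on $w$ and
$r_1,\dots,r_{n-1}$.

\begin{thm}\label{main}
Let $w_1\leq\dots\leq w_n$ and $r_1\leq\dots\leq r_n$ be arbitrary positive integers.
Then $U$ is finite and non-empty, and
\begin{equation}\label{Bformula}
\LL_0(\mathbf B_r)=\max_{u\in U}\frac{\beta_u(r_n)}{u_1}.
\end{equation}
Suppose moreover that $\sigma(\mathbf A_r)<\infty$, and set
$$
\omega=\min_{u\in U}\ \max_{1\leq i\leq n}\frac{u_1w_i}{u_i}.
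$$
Then $w_1\leq\omega\leq w_n$, and every set of ideals $\I$ of type $(w;r)$ satisfies
\begin{equation}\label{new}
\max_i\frac{r_i}{w_i}\leq\LL_0(\I)\leq\LL_0(\mathbf B_r)=\frac{r_n}{\omega}.
\end{equation}
The value $r_n/\omega$ is also the exponent of a general map $g\in\mathbf B_r$.
\end{thm}

\begin{proof}
We have $\beta_u(d)=d_u(\B_d)$. A primitive vector $u$ lies in $U$ if and only if
$[n-1]$ is $d_u$-independent for $\mathbf B_r$. All the elements of $\RV(\mathbf B_r)$
have the form $d_u$. So Proposition \ref{nested} shows that $U$ is finite and
non-empty, and that
$$
\LL_0(\mathbf B_r)=\max_{u\in U}\frac{\beta_u(r_n)}{\min_iu_i}.
$$

Let $u\in U$ and suppose that $u_l<u_1$ for some $l$. Replacing a factor $x_1$ of a
monomial by $x_l$ lowers its $u$-degree and does not lower its $w$-degree. Hence all
minimizers have first coordinate zero. Their differences are then orthogonal to both
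$u$ and $(1,0,\dots,0)$, so they span a space of dimension at most $n-2$. This
contradicts $u\in U$. Therefore $u_1=\min_iu_i$, which proves (\ref{Bformula}) and also
$w_1\leq\omega\leq w_n$.

Assume that $\sigma(\mathbf A_r)<\infty$, and let $u\in U$. We apply Lemma \ref{bezout}
to $\mathbf B_r$, with the weights $w$ and the valuation $d_u$. The dependent set
obtained there is not contained in $[n-1]$, so it contains $n$. This means that
$\beta_u(r_n)=r_n\min_i(u_i/w_i)$. Thus (\ref{Bformula}) becomes
$\LL_0(\mathbf B_r)=r_n/\omega$. The second inequality in (\ref{new}) is (\ref{monot}),
and the last assertion is Proposition \ref{generic}.

It remains to prove the first inequality. Fix $i$ and a general $g\in\I$. The subspace
$\C^i=\{x_{i+1}=\dots=x_n=0\}$ contains a non-constant analytic arc through $0$ on which
$g_1,\dots,g_{i-1}$ vanish. For $j\geq i$, the restriction of $g_j$ to $\C^i$ has order
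at least $r_j/w_i\geq r_i/w_i$. So $\Vert g(x)\Vert\leq C\Vert x\Vert^{r_i/w_i}$ along the
arc, and $\LL_0(\I)=\LL_0(g)\geq r_i/w_i$.
\end{proof}

We no longer assume that the weights and degrees are ordered. Let $\I$ have type
$(w;r)$ and put $p=\max_ir_i$ and $a_i=r_i/w_i$. In the terminology of \cite{BE}, $\I$
admits a {\it $w$-matching} if the ideals can be numbered so that, for some $i_0$, we have
$w_{i_0}=\min_iw_i$, $r_{i_0}=p$ and $x_i^{a_i}\in I_i$ for all $i\neq i_0$. Such an
inclusion presupposes that $a_i$ is an integer. The next result requires pure powers only
in the non-maximal degrees and puts no condition on the least weight. It shows that the
bound (\ref{old}) is then exact for a suitable new vector of weights.

\begin{thm}\label{LP}
Let $\I$ have type $(w;r)$ and let $S=\{i:r_i<p\}$. Suppose that $x_i^{a_i}\in I_i$ for
all $i\in S$. Let $P\subseteq\R^n$ be the polytope defined by
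\begin{align*}
&w_i\leq u_i\leq p/a_i&&\text{for all $i\in[n]$},\\
&a_iu_i\leq\langle u,k\rangle&&\text{for all $i\in S$ and all vertices $k$ of $\Gamma_+(I_i)$}.
\end{align*}
Then $u_1+\dots+u_n$ attains its maximum on $P$ at a single point $u^*$, and
$\LL_J(\I)=p/d_{u^*}(J)$ for every non-zero proper ideal $J$. In particular
$$
\LL_0(\I)=\frac{\max\{r_1,\dots,r_n\}}{\min\{u^*_1,\dots,u^*_n\}}.
$$
\end{thm}

\begin{proof}
The polytope $P$ is rational and contains $w$. Since the vectors $k$ are non-negative,
$P$ is closed under coordinatewise maxima. So it has a greatest element $u^*$, which is
the only point maximizing the sum and is therefore a rational vertex. (This is a standard
feature of such systems of inequalities; compare \cite{CV}.) We write $u=u^*$.

We have $d_u(I_i)=a_iu_i$ for $i\in S$. For $i\notin S$ we have $u_i=w_i$ and
$d_u(I_i)\geq r_i=a_iu_i$. Since $\sigma(\I)=\prod_ia_i$, the first inequality of Lemma
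\ref{bezout} is an equality, and $d_u(I_i)=a_iu_i\leq p$ for all $i$. The same lemma gives
$\LL_J(\I)\leq p/d_u(J)$.

For the opposite inequality it suffices, by Theorem \ref{formula}, to show that
$\lambda_{d_u}(\I)\geq p$. That is, we must show that the set
$T=\{i:a_iu_i<p\}\subseteq S$ is $d_u$-independent.

For $i\in T$, let $h_i$ be a general $\C$-linear combination of generators of $I_i$ and put
$f_i=p_u(h_i)$. Then $d_u(h_i)=a_iu_i$, and the support of $f_i$ contains all vertices of
$\Delta(u,I_i)$. The Laurent polynomial $f_i/x_i^{a_i}$ belongs to $F_i$. It is enough to
prove that these Laurent polynomials are algebraically independent.

Draw an arrow from $i\in T$ to $l\in[n]$ when $x_l$ occurs in $f_i$. Let $K$ be the set of
those $i\in T$ from which no directed path leaves $T$. For $i\in K$, the polynomial $f_i$
involves only variables indexed by $K$. Let us multiply the coordinates $u_i$, $i\in K$, by
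$1+\varepsilon$, where $\varepsilon>0$ is small. The bounds $u_i\leq p/a_i$ persist, as they
are strict for $i\in T$. An inequality $a_iu_i\leq\langle u,k\rangle$ clearly persists if
$i\notin K$ or if it is strict. In the remaining case $k$ lies in the support of $f_i$, so
both sides are multiplied by $1+\varepsilon$. The new point thus belongs to $P$, and the
maximality of $u$ forces $K=\emptyset$.

Let $\delta(i)$ be the length of a shortest path from $i$ to $[n]\smallsetminus T$, with
$\delta=0$ outside $T$. Order the variables so that those with smaller $\delta$ are larger.
Let $x^{k_i}$ be the leading monomial of $f_i$ for the resulting lexicographic order. It is
divisible by the largest variable $x_l$ that occurs in $f_i$, and $\delta(l)<\delta(i)$.

We claim that the vectors $k_i-a_ie_i$, $i\in T$, are linearly independent, where
$e_1,\dots,e_n$ is the standard basis. If not, the square matrix of their coordinates in $T$
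is singular. So there is a non-zero $y\in\R^n$, vanishing outside $T$, with
$\langle y,k_i\rangle=a_iy_i$ for all $i\in T$. Changing its sign if necessary, we have
$\mu=\max_ly_l/u_l>0$. Among the indices that attain $\mu$, all of which lie in $T$, choose
$i$ with $\delta(i)$ least. Then
$$
\langle\mu u-y,k_i\rangle=a_i(\mu u_i-y_i)=0.
$$
Since $\mu u-y$ is non-negative, every $l$ such that $x_l$ divides $x^{k_i}$ attains $\mu$.
One of them has $\delta(l)<\delta(i)$, which is a contradiction.

By the claim, distinct monomials in the $f_i/x_i^{a_i}$, $i\in T$, have distinct leading
exponents. Hence these Laurent polynomials are algebraically independent.
\end{proof}

If $\I$ admits a $w$-matching, then $u^*\geq w$ and $u^*_{i_0}=w_{i_0}$. So
$\min_iu_i^*=\min_iw_i$, and we recover the equality of \cite{BE}.

\begin{ex}
Let $w=(4,5,7)$ and $r=(12,10,21)$, with coordinates $x,y,z$. The map $(x^3,y^2,z^3)$ has
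exponent $3$, which is the lower bound in (\ref{new}) once the degrees are ordered. It also
shows that Theorem \ref{LP} applies to $\mathbf A_r$ and $\mathbf B_r$, with $u_3^*=7$.

We have $\A_{12}=\langle x^3,yz\rangle$ and $\A_{10}=\langle y^2\rangle$. For $\mathbf A_r$
the relevant inequalities are $2u_2\leq21$ and $3u_1\leq u_2+7$, so
$u^*=(\frac{35}6,\frac{21}2,7)$.

For $\mathbf B_r$, the monomials $yz\in\B_{12}$ and $xz\in\B_{10}$ give $3u_1\leq u_2+7$ and
$2u_2\leq u_1+7$. Hence $u^*\leq\frac75(3,4,5)$. Now $(3,4,5)\geq\frac57w$, so with respect to
the weights $(3,4,5)$ the monomials of $\B_{12}$ have degree at least $\lceil60/7\rceil=9$, and
those of $\B_{10}$ have degree at least $\lceil50/7\rceil=8$. Thus $\frac75(3,4,5)$ lies in $P$
and equals $u^*$. We obtain
$$
3<\LL_0(\mathbf A_r)=\frac{18}5<\LL_0(\mathbf B_r)=5<\frac{21}4=\frac{\max_ir_i}{\min_iw_i}.
$$
Neither of the two exponents has the form $r_j/w_i$.

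The arXiv version of \cite[Theorem 4.5]{BE} also asserts that
$\LL_0(\I)\leq\LL_0(\mathbf A_r)$ for all $\I$ of type $(w;r)$. This holds when
$\I\subseteq\mathbf A_r$, by (\ref{monot}), but here it fails for $\I=\mathbf B_r$. It also
fails for the map $(x^3-yz,\,y^2-xz,\,z^3)$, which has order $15$ along the arc
$(t^3,t^4,t^5)$.
\end{ex}

\begin{rem}
The appearance of integer optimization in Theorem \ref{main} reflects a real difficulty. Let
$b,c_2,\dots,c_n$ be positive integers and $a=b+1$. Take
$$
w=(b,ac_2,\dots,ac_n),\qquad r_1=ab,\qquad r_2=\dots=r_n=2abc_2\cdots c_n.
$$
Theorem \ref{LP} applies to $\mathbf A_r$ and $\mathbf B_r$ with $S=\{1\}$. In both cases the
exponent equals $r_n/w_1$ if and only if $u_1^*=w_1$, that is, if and only if some monomial
$x^k\neq x_1^a$ has $w$-degree $ab$. Since $a$ and $b$ are coprime, such a monomial does not
involve $x_1$. So it exists if and only if $b$ is a non-negative integer combination of
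$c_2,\dots,c_n$. This is the integer knapsack problem, which is NP-complete
(see \cite[Chapter 18]{Sch}). Hence computing $\LL_0(\mathbf A_r)$ or $\LL_0(\mathbf B_r)$ is
NP-hard when $n$ varies and $w,r$ are written in binary.
\end{rem}

\begin{rem}
The upper bound in (\ref{new}) is attained for every type. The lower bound is attained by
$(x_1^{r_1/w_1},\dots,x_n^{r_n/w_n})$ when $w_i$ divides $r_i$ for all $i$. For the remaining
types Theorem \ref{formula} gives the exponent of each set of ideals, but we do not determine
the least of these values in terms of $w$ and $r$.
\end{rem}

\end{document}
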